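\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}

\title[A Single Lyapunov Function]{A Single Lyapunov Function to Prove Noise--induced Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Athreya, Kolba and Mattingly. The explosive planar flow $\dot z=z^2$, perturbed by additive noise with a nonzero vertical component, has a super Lyapunov function and converges to equilibrium exponentially fast, uniformly in the initial condition. Earlier proofs glue several local Lyapunov functions together. Ours is given on the whole plane by one formula, a power of $1+|z|^2$ times a Kummer function of $|z|^2(|z|-\re z)$, and it is checked by the chain rule. The convergence then follows from Doeblin's argument, without Malliavin calculus or H\"ormander's theorem.
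\end{abstract}

\maketitle

\section{Introduction}

A differential equation whose solutions can reach infinity in finite time may settle into a statistical equilibrium once an arbitrarily weak noise is added \cite{Sch93}. A basic example is the complex equation $\dot z=z^2$. Its solutions explode along the positive real axis, while every other orbit tends to the origin. A Lyapunov function for the perturbed system must account both for the noise, which acts in a thin funnel around that axis, and for the transport, which acts everywhere else.

The proofs known to us treat these effects in separate regions. Gaw\k{e}dzki, Herzog and Wehr \cite{GHW11} established non-explosion and unique ergodicity for a version with linear damping. Birrell, Herzog and Wehr \cite{BHW12} patched five local Lyapunov functions together, and commented on the difficulty of finding one formula valid everywhere. Athreya, Kolba and Mattingly \cite{AKM12} obtained a super Lyapunov function, and with it convergence that is uniform in the initial condition, even when the noise is purely vertical. They solve Poisson equations in a chain of regions, mollify across the overlaps, and use Malliavin calculus and explicit controls to get a minorization. For isotropic noise, Herzog and Mattingly \cite{HM15a,HM15b} treated general polynomial drifts and replaced the mollification by a generalized Tanaka formula. This is the simplest earlier approach that we know. It still needs the regions, a local problem in each of them, and flux estimates at the interfaces.

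Here we show that the plane need not be divided. With $z=x+iy$, $r=|z|$ and vertical diffusivity $\sigma_y$, the function
\begin{equation}\label{eq:V}
V(z)=(1+r^2)^{a/2}\int_0^1
\exp\Bigl(-\frac{5t}{2\sigma_y}\,r^2(r-x)\Bigr)\,
t^{p-1}(1-t)^{-p-\frac12}\,dt
\end{equation}
is a global super Lyapunov function whenever $0<p<\frac12$ and $3p<a<5p$. From this we recover the Lyapunov theorem and the convergence theorem of \cite{AKM12}. No result of the papers above is used in the proofs.

Several of the ideas have earlier sources. The scaling variable $xy^2$ near the unstable axis appears in \cite{BHW12,AKM12}. The differential equation satisfied by the integral in \eqref{eq:V} appears in \cite{AKM12}, in another variable and as a boundary value problem on a bounded interval. Multiplying a power by an eigenfunction of the transverse motion is a familiar way to build Lyapunov functions; see \cite{BS88} and, for a recent general scheme, \cite{CJL26}. Our minorization follows the usual pattern of a reachable set and a local lower bound \cite{MSH02}. The local bound comes from splitting off finitely many directions of the noise, as in \cite{AKSS07,Shi17}, together with the observation from \cite{AKM12} that the linearized flow rotates. What we believe to be new is the variable $r^2(r-x)$, which allows one profile to serve in all directions at once.

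\section{Lyapunov Functions}

We identify $\RR^2$ with $\CC$ and use the terminology of \cite{AKM12}.

\begin{definition}
Let $L$ be the generator of a diffusion on $\RR^2$. A $C^2$ function $V\colon\RR^2\to(0,\infty)$ is a \textsc{super Lyapunov function} with \textsc{exponent} $\gamma>1$ if $V(z)\to\infty$ as $|z|\to\infty$ and, for some $m,b>0$,
\begin{equation}\label{eq:super}
LV\le -mV^\gamma+b\qquad\text{on }\RR^2 .
\end{equation}
\end{definition}

\subsection{Construction Strategy}
Let $T=(x^2-y^2)\partial_x+2xy\,\partial_y$ be the vector field of $\dot z=z^2$. One has $Tr=xr$ and $T(r-x)=(r+2x)(r-x)$. Hence any positive multiple $q$ of $r^2(r-x)$ satisfies
\begin{equation}\label{eq:Tq}
Tq=(r+4x)\,q,
\qquad
T(r^aq^{-p})=\bigl[(a-4p)x-pr\bigr]\,r^aq^{-p}.
\end{equation}
If $3p<a<5p$, the bracket is at most a negative multiple of $r$ in every direction. Thus $r^aq^{-p}$ would be a Lyapunov function for the deterministic flow, were it not infinite on the explosive half-axis $\{q=0\}$.

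Near that half-axis $q$ is close to a multiple of $xy^2$, which is the variable in which noise and drift balance. We therefore replace $q^{-p}$ by a bounded function $F(q)$ with the same decay. It is chosen so that the second identity in \eqref{eq:Tq} holds for the full generator, up to a bounded error in the bracket. This leads to Kummer's equation for $F$, and so to \eqref{eq:V}.

\section{The Model Problem}

Throughout, $\sigma_x\ge0$ and $\sigma_y>0$ are fixed, and $Z_t=X_t+iY_t$ solves
\begin{equation}\label{eq:sde}
\begin{aligned}
dX_t&=(X_t^2-Y_t^2)\,dt+\sqrt{2\sigma_x}\,dW^{(1)}_t,\\
dY_t&=2X_tY_t\,dt+\sqrt{2\sigma_y}\,dW^{(2)}_t,
\end{aligned}
\end{equation}
where $W=(W^{(1)},W^{(2)})$ is a standard planar Brownian motion. The generator is $L=T+\sigma_x\partial_{xx}+\sigma_y\partial_{yy}$. The following two results are Theorems~1 and~2 of \cite{AKM12}, in the numbering of the arXiv version.

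\begin{theorem}\label{thm:lyap}
For every $\delta\in(0,\frac25)$, the system \eqref{eq:sde} has a super Lyapunov function $V$ with exponent $\frac{5\delta+5}{5\delta+3}$ such that, for some $c,C>0$,
\[
c\,(1+|z|)^{\delta}\le V(z)\le C\,(1+|z|)^{\frac52\delta+\frac32}.
\]
\end{theorem}

In particular the solution does not explode (Lemma~\ref{lem:moment}), and we write $P_t$ for its Markov semigroup. Given a super Lyapunov function $V$ and $\beta\ge0$, set
\[
\rho_\beta(\mu_1,\mu_2)=\sup_{|\phi|\le1+\beta V}\int\phi\,d(\mu_1-\mu_2),
\qquad \|\mu_1-\mu_2\|_{TV}=\rho_0(\mu_1,\mu_2).
\]

\begin{theorem}\label{thm:main}
There is an $\eta>0$, depending only on $\sigma_x$ and $\sigma_y$, with the following property. For every super Lyapunov function $V$, with exponent $\gamma$ say, there is a constant $C$ such that
\[
\rho_\beta(\mu_1P_t,\mu_2P_t)\le
C\Bigl(1+\beta\,(t\wedge1)^{-\frac1{\gamma-1}}\Bigr)e^{-\eta t}\,\|\mu_1-\mu_2\|_{TV}
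\]
for all $\beta\ge0$, all $t>0$ and all probability measures $\mu_1,\mu_2$. Moreover, $P_t$ has exactly one invariant probability measure.
\end{theorem}

\begin{remark}
These statements differ from the printed ones in two places, and both changes are forced. First, the bounds on $V$ are written in \cite{AKM12} with $|z|$ in place of $1+|z|$. Since $V(0)>0$, the upper bound can only be meant away from the origin.

Second, the convergence estimate is stated there with a prefactor depending only on $\beta$, for all $t\ge0$. Theorem~\ref{thm:main} gives this on $[0,\infty)$ when $\beta=0$, and on $[t_0,\infty)$ for every $t_0>0$ when $\beta>0$. For $\beta>0$ it is false near $t=0$. Indeed, take $\phi=\beta V$. Fatou's lemma and the bound $P_tV(0)\le V(0)+bt$ give
\[
\liminf_{t\downarrow0}\rho_\beta(\delta_zP_t,\delta_0P_t)\ge\beta\bigl(V(z)-V(0)\bigr).
\]
The right side is unbounded in $z$, whereas $\|\delta_z-\delta_0\|_{TV}\le2$. The corresponding result in \cite{HM15a} is stated for $t\ge1$.
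\end{remark}

\section{Outline of Paper}

Section~\ref{sec:moment} derives a moment bound from \eqref{eq:super} that does not depend on the initial condition. Section~\ref{sec:global} verifies the formula \eqref{eq:V} and proves Theorem~\ref{thm:lyap}. Section~\ref{sec:ergodic} establishes Doeblin's condition and proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} comments on the scope of the argument.

\section{Consequences of Super Lyapunov Structure}\label{sec:moment}

A bound of the following kind is obtained in \cite{AKM12} by comparison with an ordinary differential equation. The standard device of a time weight is quicker.

\begin{lemma}\label{lem:moment}
Suppose that \eqref{eq:sde} has a super Lyapunov function $V$ with exponent $\gamma$, and put $a=1/(\gamma-1)$. Then solutions do not explode, and there is a constant $K$ such that
\[
P_tV(z)\le K\,(t\wedge1)^{-a}\qquad\text{for all }z\in\RR^2\text{ and }t>0 .
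\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Let $\tau_R$ be the exit time from $\{|z|<R\}$. Since $LV\le b$, Dynkin's formula gives $\E_zV(Z_{t\wedge\tau_R})\le V(z)+bt$. As $V$ tends to infinity, $\PP_z(\tau_R\le t)\to0$ as $R\to\infty$, so there is no explosion.

Put $u=t^aV$. Because $a\gamma=a+1$, for $0\le t\le1$ we have
\[
(\partial_t+L)(t^{a+1}V)\le(a+1)u-mu^\gamma+b\le K,
\]
where $K$ is the maximum of the middle expression over $u\ge0$. Dynkin's formula up to $t\wedge\tau_R$ and Fatou's lemma give $t^{a+1}P_tV\le Kt$ for $t\le1$. For $t>1$, use $P_tV=P_{t-1}P_1V\le K$.
\end{proof}

\section{Construction of a Global Super Lyapunov Function}\label{sec:global}

\subsection{The Profile}
Fix $p\in(0,\frac12)$ and define
\[
F(s)=\int_0^1e^{-st}\,t^{p-1}(1-t)^{-p-\frac12}\,dt .
\]
This is Euler's integral for a multiple of Kummer's function ${}_1F_1(p;\frac12;-s)$. We need two classical properties of it.

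\begin{lemma}\label{lem:F}
The function $F$ is smooth, and for $s\ge0$ and $k=0,1,2$,
\begin{gather}
sF''+(s+\tfrac12)F'+pF=0,\label{eq:kummer}\\
c\,(1+s)^{-p-k}\le(-1)^kF^{(k)}(s)\le C\,(1+s)^{-p-k},\label{eq:decay}
\end{gather}
where $c,C>0$ depend only on $p$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
Differentiate under the integral sign. The left side of \eqref{eq:kummer} equals
\[
\int_0^1\frac{d}{dt}\Bigl[e^{-st}\,t^p(1-t)^{\frac12-p}\Bigr]dt,
\]
which vanishes because $0<p<\frac12$. Next, $(-1)^kF^{(k)}$ is positive and continuous. The part of its integral over $[\frac12,1]$ is $O(e^{-s/2})$, and the substitution $u=st$ on $[0,\frac12]$ shows that $s^{p+k}(-1)^kF^{(k)}(s)\to\Gamma(p+k)$ as $s\to\infty$. This gives \eqref{eq:decay}.
\end{proof}

\subsection{Proof of the Super Lyapunov Property}
Set
\[
\kappa=\frac5{2\sigma_y},\qquad q=\kappa\,r^2(r-x),\qquad U=(1+r^2)^{a/2},
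\]
so that the function in \eqref{eq:V} is $V=U\,F(q)$. Constants below depend only on $a$, $p$, $\sigma_x$ and $\sigma_y$.

\begin{proposition}\label{prop:V}
Let $0<p<\frac12$ and $3p<a<5p$. Then $V$ is $C^2$, and on all of $\RR^2$
\begin{gather}
c\,(1+r)^{a-3p}\le V\le C\,(1+r)^a,\label{eq:growth}\\
LV=\bigl[(a-4p)x-pr+O(1)\bigr]V.\label{eq:LV}
\end{gather}
Consequently $V$ is a super Lyapunov function with exponent $1+1/a$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:V}]
The function $q=\kappa(r^3-xr^2)$ is $C^2$, and $0\le q\le2\kappa r^3$. So $V$ is $C^2$, and \eqref{eq:growth} follows from \eqref{eq:decay}. By continuity it is enough to prove \eqref{eq:LV} for $r\ge1$.

Let $w=1-x/r\in[0,2]$, so that $q=\kappa r^3w$ and $y^2=r^2w(2-w)$. By \eqref{eq:Tq}, $Tq=(5-4w)rq$, and differentiation gives
\begin{align*}
q_x&=\kappa r^2w(1-2w), & q_{xx}&=3\kappa rw^2,\\
q_y&=\kappa ry(1+2w), & q_{yy}&=\kappa r(1+8w-3w^2).
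\end{align*}
Since $\kappa\sigma_y=\frac52$ and $w$ is bounded,
\[
Lq=5r(q+\tfrac12)-4rwq+O(rw),
\qquad
\sigma_xq_x^2+\sigma_yq_y^2=5rq+O(rwq).
\]
Write $F,F',F''$ for the values at $q$, and let $G=|F'|+q|F''|$. The chain rule yields
\begin{align*}
L\bigl(F(q)\bigr)&=F'\,Lq+F''\,(\sigma_xq_x^2+\sigma_yq_y^2)\\
&=5r\bigl[qF''+(q+\tfrac12)F'\bigr]-4rw\,qF'+O(rwG).
\end{align*}
By \eqref{eq:kummer}, the bracket equals $-pF$, and also $qF'=-pF+O(G)$. By \eqref{eq:decay},
\[
wG\le \frac{Cw}{1+q}\,F\le\frac{C}{\kappa r^3}\,F .
\]
As $rw=r-x$, we obtain
\begin{equation}\label{eq:LF}
L\bigl(F(q)\bigr)=\bigl[-5pr+4prw+O(r^{-2})\bigr]F=\bigl[-pr-4px+O(r^{-2})\bigr]F .
\end{equation}

It remains to multiply by $U$. From $Tr=xr$ we get $LU=(ax+O(1))U$, and clearly $|\nabla U|\le aU/r$. Also $|\nabla q|=O(r^2\sqrt w)=O(\sqrt{rq})$, so \eqref{eq:decay} gives $|\nabla (F(q))|=O(\sqrt r\,F)$. The cross terms in the product rule for $L(UF(q))$ are therefore $O(V/\sqrt r)$, and \eqref{eq:LV} follows from \eqref{eq:LF}.

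Finally, $\epsilon=p-|a-4p|$ is positive. By \eqref{eq:LV} and \eqref{eq:growth}, outside a large disc
\[
LV\le-\tfrac\epsilon2\,rV\le-mV^{1+1/a}
\]
for some $m>0$. Inside the disc $LV+mV^{1+1/a}$ is bounded. This proves \eqref{eq:super}, and $V\to\infty$ because $a>3p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lyap}]
Take $a=\frac52\delta+\frac32$, which lies in $(\frac32,\frac52)$, and any $p\in(\frac a5,\frac12)$. Then $3p<a<5p$, so Proposition~\ref{prop:V} applies. We have $1+\frac1a=\frac{5\delta+5}{5\delta+3}$ and $a-3p>\frac52\delta>\delta$.
\end{proof}

\begin{remark}
This $V$ dominates the function constructed in \cite{AKM12}, up to a constant, so the weighted metrics here are at least as strong as the original ones. For large $r$, the three pieces of that function have the following sizes. The first is $r^\delta$. The second is $O(r^\delta(r/|y|)^{\delta+1})$, in a region where $y^2\ge cr^2(w+r^{-3})$. The third is $O(r^a)$, in a region where $q$ is bounded. Each is $O(r^a(1+q)^{-(\delta+1)/2})$, and this is $O(V)$ because $p<\frac12$.
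\end{remark}

\section{Minorization and Geometric Ergodicity}\label{sec:ergodic}

The cases $\sigma_x>0$ and $\sigma_x=0$ are treated together. For a continuous path $\omega$ in $\RR^2$ with $\omega_0=0$, let $\Phi_t(z,\omega)=z_t$ be the solution of
\[
z_t=z+\int_0^tz_s^2\,ds+\sqrt{2\sigma_x}\,\omega^{(1)}_t+i\sqrt{2\sigma_y}\,\omega^{(2)}_t ,
\]
so that $Z_t=\Phi_t(z,W)$. Subtracting the forcing from $z_t$ turns this into an ordinary differential equation that depends smoothly on $\omega$. Hence, with the supremum norm on paths over $[0,t]$, the map $\Phi_t$ has an open domain and is $C^1$ there. Recall also that Wiener measure charges every nonempty open set of paths.

\subsection{Minorization near the Origin}

\begin{lemma}\label{lem:local}
There are $\epsilon,\alpha>0$ and a probability measure $\nu$ such that $P_1(z,\cdot)\ge\alpha\nu$ whenever $|z|<\epsilon$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
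Let $\omega^*_t=(0,\lambda t)$, with $\lambda>0$ so small that $z^*_t=\Phi_t(0,\omega^*)$ exists on $[0,1]$. Since $\im z^*$ has positive derivative at $0$, the nonvanishing function $J_s=\exp(2\int_s^1z^*_u\,du)$ has nonconstant argument. So $\re J$ and $\im J$ are linearly independent. Let $e_1,e_2$ be an orthonormal basis of their real span in $L^2[0,1]$, and put $h_j(t)=(0,\int_0^te_j)$. Linearizing the equation, the derivative of $\Phi_1$ at $(0,\omega^*)$ in the direction $h_j$ is
\[
i\sqrt{2\sigma_y}\,c_j,\qquad c_j=\int_0^1J_s\,e_j(s)\,ds .
\]
The numbers $c_1,c_2$ are independent over $\RR$, because $J=c_1e_1+c_2e_2$ does not stay on a real line through $0$.

Decompose each path as $\omega=\tilde\omega+\xi\cdot h$, where $\xi_j=\int_0^1e_j\,d\omega^{(2)}$. The $e_j$ are $C^1$, so integration by parts shows that $\xi$ and $\tilde\omega$ are continuous in $\omega$. Under Wiener measure, $\xi$ is a standard Gaussian vector independent of $\tilde\omega$.

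Apply the inverse function theorem to
\[
(z,\zeta,\xi)\mapsto\bigl(z,\zeta,\Phi_1(z,\zeta+\xi\cdot h)\bigr)
\]
at $(0,\tilde\omega^*,\xi^*)$, where $\omega^*=\tilde\omega^*+\xi^*\cdot h$. We obtain $\epsilon,M>0$, an open neighborhood $N$ of $\tilde\omega^*$ and a disc $B$ with the following property. For $|z|<\epsilon$ and $\zeta\in N$, the map $\xi\mapsto\Phi_1(z,\zeta+\xi\cdot h)$ takes an open subset of $\{|\xi|<M\}$ diffeomorphically onto $B$, with Jacobian at most $M$ in absolute value. Conditioning on $\tilde W$ and changing variables in $\xi$ gives, for every Borel set $A$,
\[
P_1(z,A)\ge\PP(\tilde W\in N)\,\frac{e^{-M^2/2}}{2\pi M}\,\Leb(A\cap B).
\]
Finally $\PP(\tilde W\in N)>0$, since $\{\omega:\tilde\omega\in N\}$ is open and contains $\omega^*$.
\end{proof}

\begin{remark}
A reader willing to use H\"ormander's theorem, as in \cite{AKM12}, can skip this proof. The identity $[\partial_y,[\partial_y,T]]=-2\partial_x$ gives a jointly continuous transition density, which is bounded below near any point $(0,z')$ at which it is positive.
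\end{remark}

\subsection{Reaching the Origin}

\begin{lemma}\label{lem:reach}
For every compact set $S$ and every $\epsilon>0$, there is a time $t_*$ such that $\inf_{z\in S}\PP_z(|Z_{t_*}|<\epsilon)>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
The open disc
\[
D=\{|z+\tfrac\epsilon2|<\tfrac\epsilon2\}=\{z\ne0:\re(1/z)<-1/\epsilon\}
\]
lies in $\{|z|<\epsilon\}$. By the continuity of $\Phi_t$ and Fatou's lemma, $z\mapsto P_t(z,D)$ is lower semicontinuous. So the set $O_t=\{z:P_t(z,D)>0\}$ is open. It contains $z$ whenever $\Phi_t(z,\omega)\in D$ for some $\omega$, since the paths with this property form an open set.

Without forcing, an orbit starting outside $[0,\infty)$ satisfies $1/z_t=1/z_0-t$. It therefore enters $D$ and never leaves. In particular $D\subset O_t$ for all $t$, and by the Markov property the sets $O_t$ increase with $t$. They also cover the plane: from any point, a brief vertical forcing leads off the real axis, and the unforced flow then leads into $D$. Hence $S\subset O_{t_*}$ for some $t_*$. A positive lower semicontinuous function on a compact set has a positive minimum.
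\end{proof}

\subsection{Uniform Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix one function $V_0$ from Theorem~\ref{thm:lyap}. By Lemma~\ref{lem:moment}, $P_1V_0\le K_0$ for some constant $K_0$. By Markov's inequality, from every starting point the process lies in the compact set $S=\{V_0\le2K_0\}$ at time $1$ with probability at least $\frac12$. Following this step by Lemma~\ref{lem:reach} and then by Lemma~\ref{lem:local}, we find $\theta\in(0,\frac12]$ such that, with $\tau=t_*+2$,
\[
P_\tau(z,\cdot)\ge\theta\nu\qquad\text{for all }z\in\RR^2 .
\]
This is Doeblin's condition. It says that $P_\tau=\theta\nu+(1-\theta)Q$ for a Markov kernel $Q$. Markov kernels do not increase total variation distances, so with $\eta=-\tau^{-1}\log(1-\theta)$,
\begin{equation}\label{eq:TV}
\|\mu_1P_t-\mu_2P_t\|_{TV}\le(1-\theta)^{\lfloor t/\tau\rfloor}\|\mu_1-\mu_2\|_{TV}
\le2e^{-\eta t}\|\mu_1-\mu_2\|_{TV}
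\end{equation}
for all $t\ge0$. By the contraction principle, $P_\tau$ fixes exactly one probability measure $\mu$. It also fixes each $\mu P_t$, so $\mu P_t=\mu$ for all $t$.

Now let $V$ be any super Lyapunov function, let $a$ and $K$ be as in Lemma~\ref{lem:moment}, and put $s=t\wedge1$. If $|\phi|\le1+\beta V$, then $|P_s\phi|\le1+\beta Ks^{-a}$. Together with \eqref{eq:TV}, this gives
\begin{align*}
\rho_\beta(\mu_1P_t,\mu_2P_t)
&\le(1+\beta Ks^{-a})\,\|\mu_1P_{t-s}-\mu_2P_{t-s}\|_{TV}\\
&\le2e^{\eta}(1+\beta Ks^{-a})\,e^{-\eta t}\,\|\mu_1-\mu_2\|_{TV}.\qedhere
\end{align*}
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The stabilization of $\dot z=z^2$ by noise comes down to the single identity \eqref{eq:LV}. The restriction $\delta<\frac25$ of \cite{AKM12} reappears as the condition $p<\frac12$ under which Euler's integral converges. No growth is lost by using one formula. The lower exponent $a-3p$ in \eqref{eq:growth} can be any number in $(0,1)$, which is the range obtained in \cite{HM15a} for this drift with isotropic noise.

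We have not reproved the description in \cite{AKM12} of the set where the invariant density is positive, since Theorems~\ref{thm:lyap} and~\ref{thm:main} do not need it. Nor have we treated the general polynomial drifts of \cite{HM15a,HM15b}. It would be interesting to know whether a suitable replacement for $r^2(r-x)$ removes the patching there as well.

\end{document}
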